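\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stable capillary hypersurfaces in a wedge: a short proof]{A short proof that stable capillary hypersurfaces in a wedge are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe and Koiso proved that a compact immersed stable capillary hypersurface in a wedge of $\mathbb R^{n+1}$, missing the edge and having contact angles $\geq\pi/2$, is spherical if its boundary is embedded ($n=2$) or convex ($n\geq3$). We reprove this by moving the hypersurface along straight lines toward a sphere. The proof uses one determinant, Stokes' theorem and the Brunn--Minkowski inequality. The converse and the case of the half-space are included.
\end{abstract}

\maketitle

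\section{Introduction}

A round ball has the least boundary area for its volume, and this property singles it out already at second order: Barbosa and do Carmo \cite{BD} showed that a closed immersed hypersurface of constant mean curvature in $\mathbb R^{n+1}$ is a sphere if it is stable. Wente \cite{We} then found a more geometric proof, in which one passes to parallel hypersurfaces and restores the volume by a dilation.

What remains true for a drop that rests against flat walls? Its free surface is a capillary hypersurface, one with constant mean curvature and constant contact angles. In a wedge of $\mathbb R^3$, embedded capillary annuli are spherical by work of McCuan \cite{Mc} and Park \cite{P}. Choe and Koiso \cite{CK} assumed stability instead, and obtained the following (see \S\ref{main} for the full statement):

\begin{quote}
\em A compact immersed stable capillary hypersurface in a wedge of $\mathbb R^{n+1}$ that avoids the edge and has contact angles $\geq\pi/2$ lies on a sphere, provided that it wets one domain on each wall and, when $n\geq3$, that these domains are convex.
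\end{quote}

Two methods are known for results of this kind. i) Choe and Koiso follow Wente. They expand the energy, the volume and the dilation factor in power series, simplify the second derivative with a balancing formula, and find its sign from Minkowski's quadratic inequality, which they deduce from the Alexandrov--Fenchel inequality. ii) One can insert a test function in the second variation formula. This requires an integral formula of Minkowski type, the Jacobi equations and identities for the curvature along the boundary. Li and Xiong \cite{LX} extended the theorem to more walls in this way. The half-space was studied by Marinov \cite{Ma} and by Ainouz and Souam \cite{AS}, and was settled by Souam \cite{So} with no condition on the angle or the boundary. Souam also treats wedges, but only for angles so close to $\pi/2$ that no spherical piece can avoid the edge.

Our proof avoids the computations of both methods. If $X$ is the immersion, $\nu$ its Gauss map and $H$ its mean curvature, we use the variation
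\[
X_t=(1-tH)X+t(\nu+c),
\]
where the constant vector $c$ keeps the boundary on the walls. The differential of $X_t$ is the identity plus $t$ times the \emph{trace-free} shape operator, so the area element has no term linear in $t$. This one fact shows that the volume is constant to second order, that the area decreases to second order unless $X$ is umbilic, and that each wetted area is stationary. For a convex wetted domain the $n$-th root of its area is concave in $t$, so the stationary value is a maximum. Thus no part of the energy can increase to second order.

The family $X_t$ is that of Wente and Choe--Koiso with a different dilation and parameter, and its normal velocity is the test function of \cite{LX,AS,So}. What we add is the observation that with this normalization the balancing formula, the integral formula and the volume constraint all follow from the vanishing of a trace. The concavity just mentioned is the classical source of Minkowski's quadratic inequality (see \cite{G}). For the converse, which \cite{CK} quotes from \cite{ZAT}, we give a direct proof. It adapts the Brunn--Minkowski arguments of Dinghas \cite{D} for Wulff's theorem and of Lions and Pacella \cite{LP} for convex cones.

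\section{Preliminaries}\label{setting}

Throughout, $n\geq2$ and $|\cdot|$ is the volume of the appropriate dimension. Let $e_1,e_2\in\mathbb R^{n+1}$ be linearly independent unit vectors and $\Pi_i=e_i^\perp$. The \emph{wedge} is the convex cone
\[
W=\{x:\langle x,e_i\rangle<0\text{ for all }i\},
\]
and $\Pi_1\cap\Pi_2$ is its \emph{edge}. We treat the half-space at the same time, by letting $i$ take only the value $1$.

Let $X:\Sigma\to\overline W$ be a smooth immersion of a compact connected oriented $n$-manifold, with Gauss map $\nu$. It maps the interior of $\Sigma$ into $W$ and embeds $\partial\Sigma$ in $\partial W$, away from the edge. We assume that $C_i=X(\partial\Sigma)\cap\Pi_i$ is the boundary of a nonempty bounded domain $D_i\subset\Pi_i$, whose outward unit normal in $\Pi_i$ we call $\mu_i$. As in \cite{CK}, $\nu$ is understood to extend to the Gauss map of the closed oriented hypersurface $X(\Sigma)\cup\bigcup_iD_i$; this is automatic if each $C_i$ is connected. Its value on $D_i$ is a constant $N_i=\pm e_i$.

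The principal curvatures $k_1,\dots,k_n$ are the eigenvalues of $d\nu$, and $H=\frac1n\sum k_j$. Thus $H=1$ on the unit sphere with its outward normal. We suppose that $X$ is \emph{capillary}: $H$ is constant, and $X$ makes a constant angle $\theta_i\in(0,\pi)$ with $D_i$. The angle condition reads
\begin{equation}\label{angle}
\nu=r_i\mu_i-\cos\theta_i\,N_i\quad\text{on }C_i,\qquad r_i=\langle N_i,e_i\rangle\sin\theta_i\neq0.
\end{equation}

An \emph{admissible variation} is a smooth family of immersions $X_t$, with $X_0=X$, mapping the interior of $\Sigma$ into $W$ and $\partial\Sigma$ into $\partial W$. For small $|t|$ it has wetted domains $D_i(t)$, Gauss map $\nu_t$ and area element $dS_t$. Its \emph{energy} and \emph{oriented volume} are
\[
E(X_t)=\int_\Sigma dS_t-\sum_i\cos\theta_i\,|D_i(t)|,\qquad
V(X_t)=\frac1{n+1}\int_\Sigma\langle X_t,\nu_t\rangle\,dS_t.
\]
We call $X$ \emph{stable} if $\frac{d^2}{dt^2}E(X_t)|_{t=0}\geq0$ for every admissible variation with $V(X_t)$ constant.

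\begin{lemma}
Every admissible variation satisfies
\begin{align}
\sum_i|D_i(t)|\,N_i&=-\int_\Sigma\nu_t\,dS_t,\label{flux}\\
\frac d{dt}V(X_t)&=\int_\Sigma\langle\partial_tX_t,\nu_t\rangle\,dS_t.\label{dV}
\end{align}
\end{lemma}

\begin{proof}
Each component of $\nu_t\,dS_t$ is the pull-back of an $n$-form with constant coefficients. Such a form is exact, so its integral over $X_t(\Sigma)\cup\bigcup_iD_i(t)$ is zero. This is \eqref{flux}. Next, $V(X_t)=\int_\Sigma X_t^*\omega$, where $\omega=\frac1{n+1}\iota_x\mathrm{vol}$. We have $d\omega=\mathrm{vol}$, and $\omega$ restricts to zero on $\Pi_i$ because $0\in\Pi_i$. So \eqref{dV} follows from Stokes' theorem on $[0,t]\times\Sigma$.
\end{proof}

Since the $N_i$ are linearly independent, there is a vector $c$ with
\begin{equation}\label{c}
\langle c,N_i\rangle=\cos\theta_i\quad\text{for all }i.
\end{equation}
For any such $c$, the inner product of \eqref{flux} with $c$ gives
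\begin{equation}\label{energy}
E(X_t)=\int_\Sigma\bigl(1+\langle c,\nu_t\rangle\bigr)\,dS_t.
\end{equation}

\section{Admissible variations}\label{admissible}

Consider the variation
\[
X_t=X+tZ,\qquad Z=\nu+c-HX.
\]
When $H=1$, it slides each point straight toward the point with the same normal on the unit sphere centered at $c$. In the $j$-th principal direction, $dX_t=(1+t(k_j-H))\,dX$. Hence, for small $|t|$, $X_t$ is an immersion with $\nu_t=\nu$ and $dS_t=J_t\,dS$. Because $\sum_j(k_j-H)=0$,
\begin{equation}\label{J}
J_t=\prod_j\bigl(1+t(k_j-H)\bigr)=1-\frac{t^2}2\,\rho+O(t^3),\qquad\rho:=\sum_j(k_j-H)^2.
\end{equation}

\smallskip\noindent\emph{The boundary.}
By \eqref{angle},
\begin{equation}\label{bdry}
X_t=(1-tH)X+t\,r_i\mu_i+t\,(c-\cos\theta_i\,N_i)\quad\text{on }C_i,
\end{equation}
and the last term lies in $\Pi_i$ by \eqref{c}. So the boundary stays on the walls. As $X$ is transversal to the walls and misses the edge, $X_t$ is admissible for small $|t|$. Put $a_i(t)=|D_i(t)|$. Then \eqref{flux} reads $\sum_ia_i(t)N_i=-\int_\Sigma\nu J_t\,dS$. Therefore each $a_i$ is a polynomial, and \eqref{J} gives
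\begin{equation}\label{stationary}
a_i'(0)=0.
\end{equation}

\smallskip\noindent\emph{The volume.}
Put $v(t)=V(X_t)$ and $\varphi=\langle Z,\nu\rangle=1+\langle c,\nu\rangle-H\langle X,\nu\rangle$. The definition of $V$ and \eqref{dV} give, respectively,
\[
(n+1)\,v(t)=\int_\Sigma\bigl(\langle X,\nu\rangle+t\varphi\bigr)J_t\,dS,\qquad v'(t)=\int_\Sigma\varphi\,J_t\,dS.
\]
Since $J_t=1+O(t^2)$, both $(n+1)v'(0)$ and $v'(0)$ equal $\int_\Sigma\varphi\,dS$. So this integral is zero, and then $v'(t)=O(t^2)$. In view of \eqref{energy}, these two facts say that
\begin{equation}\label{volume}
E(X)=(n+1)H\,V(X),\qquad v(t)=v(0)+O(t^3).
\end{equation}

\smallskip\noindent\emph{The energy.}
Suppose that $X$ is stable and $E(X)>0$. By \eqref{volume}, $H\neq0$, $v(0)\neq0$, and
\[
s(t):=\bigl(v(0)/v(t)\bigr)^{1/(n+1)}=1+O(t^3).
\]
The variation $s(t)X_t$ is admissible, because $W$ is a cone, and it preserves volume. Its energy is $s(t)^nE(X_t)=E(X_t)+O(t^3)$. Hence stability and \eqref{J} give
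\begin{equation}\label{second}
0\leq\frac{d^2}{dt^2}E(X_t)\Big|_{t=0}=-\int_\Sigma\rho\,dS-\sum_i\cos\theta_i\,a_i''(0).
\end{equation}

\section{Theorem}\label{main}

\begin{theorem}[Choe--Koiso]
Let $X:\Sigma\to\overline W$ be a compact immersed capillary hypersurface in a wedge, as in \S\ref{setting}. Suppose that $X$ is stable and that $\theta_1,\theta_2\geq\pi/2$.

\noindent{\rm 1)} If $n=2$, then $X(\Sigma)$ is part of a sphere.

\noindent{\rm 2)} If $n\geq3$ and $D_1,D_2$ are convex, then $X(\Sigma)$ is part of a sphere.

Conversely, if $X(\Sigma)$ is part of a sphere, then $X$ is stable.

In the half-space, a capillary hypersurface with connected embedded boundary is stable if and only if it is part of a sphere. Here neither convexity nor a condition on the angle is needed.
\end{theorem}

The proof uses two consequences of the Brunn--Minkowski inequality, Lemmas \ref{wet} and \ref{compare}, which are proved in \S\ref{BM}.

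\begin{proof}
In cases 1) and 2) we have $\cos\theta_i\leq0$, so $E(X)>0$ and \eqref{second} holds. By \eqref{bdry}, $D_i(t)$ is a translate of the domain bounded by $(1-tH)X+tr_i\mu_i$. Hence \eqref{stationary} and Lemma \ref{wet} give $a_i''(0)\leq0$, and \eqref{second} forces $\rho\equiv0$. Then $dZ=0$, so $Z$ is constant and $X=(\nu+c-Z)/H$ lies on a sphere.

In the half-space take $c=\cos\theta_1\,N_1$, so that $1+\langle c,\nu\rangle>0$. By \eqref{energy} and \eqref{J}, $E(X)>0$ and the second derivative in \eqref{second} equals $-\int_\Sigma(1+\langle c,\nu\rangle)\rho\,dS$. Again $\rho\equiv0$, and $X$ lies on a sphere.

For the converse, let $X(\Sigma)\subset\partial B$, where $B$ is a closed ball. After scaling, and reversing the orientation if necessary, $B$ has radius $1$ and $\nu$ is its outward normal. The center $X-\nu$ of $B$ satisfies \eqref{c}, by \eqref{angle}, and we take it as $c$. The closed $(n-1)$-manifold $C_i$ is the whole sphere $\partial B\cap\Pi_i$, so $\overline{D_i}=B\cap\Pi_i$. These discs lie in $\partial W$ and miss the edge, so $\partial B\cap\overline W$ is $\partial B$ with disjoint caps removed, one for each wall. Now $X$ is a covering map onto this connected manifold and is injective on the boundary. Hence it is a diffeomorphism. With $K=B\cap\overline W$, \eqref{volume} gives
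\[
E(X)=(n+1)V(X)=(n+1)|K|.
\]

Let $Y_t$ be any volume-preserving admissible variation of $X$, and extend it to a smooth variation of the whole sphere $\partial B$. For small $|t|$ the deformed sphere is embedded and transversal to the walls, and the caps stay outside $W$. So it bounds a compact domain $U_t$ with $\partial U_t\cap\overline W=Y_t(\Sigma)$ and $|U_t\cap W|=V(Y_t)=|K|$. By \eqref{energy} and Lemma \ref{compare},
\[
E(Y_t)\geq(n+1)|K|=E(X).
\]
Thus $E(Y_t)$ has a local minimum at $t=0$, and $X$ is stable.
\end{proof}

\begin{remark}
If the wedge has opening angle $2\alpha$, the hypothesis $\theta_1,\theta_2\geq\pi/2$ can be weakened to $\theta_1+\theta_2>\pi-2\alpha$. Indeed, by \eqref{bdry}, equation \eqref{stationary} is the balancing formula $nH|D_i|=r_i|C_i|$. So $r_1$ and $r_2$ have the same sign, and the angle between $N_1$ and $N_2$ is $\pi-2\alpha$. The open spherical caps of radii $\theta_i$ about $N_i$ therefore overlap, which provides a vector $b$ with $|b|<1$ and $\langle b,N_i\rangle\geq\cos\theta_i$. By \eqref{flux}, $E(X)\geq\int_\Sigma(1+\langle b,\nu\rangle)\,dS>0$. Since $a_i''(0)\leq0$ and $\sum_ia_i''(0)N_i=\int_\Sigma\rho\,\nu\,dS$, the right side of \eqref{second} is at most $-\int_\Sigma(1+\langle b,\nu\rangle)\rho\,dS$. Hence $\rho\equiv0$.
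\end{remark}

\begin{remark}
The proof of 1) and 2) applies unchanged to a cone bounded by up to $n+1$ hyperplanes with linearly independent normals, the situation of \cite{LX}.
\end{remark}

\section{The Brunn--Minkowski inequality}\label{BM}

For nonempty compact sets $P,Q\subset\mathbb R^m$, the Brunn--Minkowski inequality \cite{G} states that
\begin{equation}\label{bm}
|P+Q|^{1/m}\geq|P|^{1/m}+|Q|^{1/m}.
\end{equation}
Taking for $Q$ a small disc, it gives the isoperimetric inequality in the plane.

For completeness we recall the proof of Hadwiger and Ohmann \cite{HO}. By approximation from outside, let $P$ and $Q$ be finite unions of nonoverlapping coordinate boxes, and use induction on the total number of boxes. For two boxes with sides $p_j$ and $q_j$, add the arithmetic--geometric mean inequalities for the numbers $p_j/(p_j+q_j)$ and $q_j/(p_j+q_j)$. If $P$, say, has at least two boxes, translate it so that a coordinate hyperplane separates two of them. This hyperplane cuts $P$ into parts $P_\pm$ of volumes $\lambda_\pm|P|$. Translate $Q$ so that it is cut into parts $Q_\pm$ in the same proportions. The sets $P_\pm+Q_\pm$ lie on opposite sides of the hyperplane, and by induction their volumes are at least $\lambda_\pm(|P|^{1/m}+|Q|^{1/m})^m$. Adding proves \eqref{bm}.

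\begin{lemma}\label{wet}
Let $D\subset\mathbb R^n$ be a smooth bounded domain with outward unit normal $\mu$, convex if $n\geq3$. Let $H$ and $r\neq0$ be real numbers. For small $|t|$, let $a(t)$ be the volume of the domain bounded by $\{(1-tH)x+tr\mu(x):x\in\partial D\}$. If $a'(0)=0$, then $a''(0)\leq0$.
\end{lemma}

\begin{proof}
Changing the signs of $t$, $H$ and $r$ together, we may assume that $r>0$.

Let $D$ be convex and let $B^n$ be the closed unit ball. For small $t\geq0$, $a(t)$ is the volume of $K_t=(1-tH)\overline D+trB^n$. By convexity, $K_{(1-\lambda)t+\lambda t'}=(1-\lambda)K_t+\lambda K_{t'}$ for $0\leq\lambda\leq1$. So \eqref{bm} shows that $a^{1/n}$ is concave on an interval $[0,\delta)$. Its derivative at $0$ vanishes, hence $a(t)\leq a(0)$ on that interval and $a''(0)\leq0$.

Let $n=2$. Write $L=|\partial D|$, and let $\chi$ be the Euler characteristic of $D$. Then $\chi\leq1$, since $D$ is connected, and $\partial D$ has total curvature $2\pi\chi$. Hence
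\[
a(t)=(1-tH)^2|D|+(1-tH)\,trL+\pi\chi\,t^2r^2.
\]
The condition $a'(0)=0$ means $2H|D|=rL$, and the isoperimetric inequality gives
\[
\tfrac12a''(0)=r^2\Bigl(\pi\chi-\frac{L^2}{4|D|}\Bigr)\leq0.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
Let $B\subset\mathbb R^{n+1}$ be the closed unit ball centered at $c$, and suppose that $K=B\cap\overline W$ has positive volume. Let $U$ be a smooth compact domain with outward unit normal $\nu$, whose boundary is transversal to each $\Pi_i$. If $|U\cap W|=|K|$, then
\[
\int_{\partial U\cap W}\bigl(1+\langle c,\nu\rangle\bigr)\,dS\geq(n+1)|K|.
\]
\end{lemma}

\begin{proof}
Since $\overline W$ is a convex cone, $(U\cap\overline W)+\varepsilon K\subset(U+\varepsilon B)\cap\overline W$ for $\varepsilon\geq0$. By \eqref{bm},
\[
|(U+\varepsilon B)\cap W|\geq(1+\varepsilon)^{n+1}|K|,
\]
with equality at $\varepsilon=0$. For small $\varepsilon$, the boundary of $U+\varepsilon B$ is $\{x+\varepsilon(\nu(x)+c):x\in\partial U\}$, which moves with normal velocity $1+\langle c,\nu\rangle$. Differentiating both sides at $\varepsilon=0$ proves the lemma.
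\end{proof}

\end{document}
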